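\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}

\begin{document}

\title{A short proof of the rigidity theorem for pinched submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vlachos proved that a compact submanifold of a space form whose second
fundamental form is suitably pinched in terms of the mean curvature
either has no integral homology in a range of middle dimensions or is a
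standard product of two spheres. We give a short and self-contained
proof, valid in any codimension and for all three signs of the ambient
curvature. It uses no minimizing currents, stochastic flows or
classification theorems.
\end{abstract}

\section{Introduction}

How much of the shape and topology of a compact submanifold is
determined by a bound on its second fundamental form? The question goes
back to the work of Simons \cite{Sim} and of Chern, do Carmo and
Kobayashi \cite{CdCK} on minimal submanifolds of spheres. Without
assuming minimality, Lawson and Simons \cite{LS} obtained the vanishing
of integral homology groups by averaging the second variation of mass
over the gradients of the coordinate functions. Their method was carried
over to Euclidean space by Xin \cite{X} and by Howard and Wei \cite{HW},
and to hyperbolic space by Fu and Xu \cite{FX}. Elworthy and Rosenberg
\cite{ER} showed, by means of stochastic flows, that in Euclidean space
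and in the sphere the required inequality need only be strict at one
point.

Let $f\colon M^n\to\Q_c^{n+m}$ be an isometric immersion into the
complete simply connected space form of curvature $c\in\{0,\pm1\}$. We
write $\a_f$ for its second fundamental form, $S=\|\a_f\|^2$,
$\mathcal H=(\tr\a_f)/n$ and $H=\|\mathcal H\|$. Put
$\kappa=c(2-\operatorname{sgn}c)$, so that $\kappa=c$ if $c\geq0$ and
$\kappa=-3$ if $c=-1$. For an integer $k\leq n/2$, the pinching
condition considered here is
\begin{equation}\label{pinch}
S\leq n\kappa+\frac{n^3H^2}{2k(n-k)}
-\frac{n(n-2k)}{2k(n-k)}\,H\sqrt{n^2H^2+4\kappa k(n-k)}.\tag{$\ast$}
\end{equation}
Equality is attained by the tori
$\T^n_k(r)=\Sf^k(r)\times\Sf^{n-k}(\sqrt{1-r^2})\subset\Sf^{n+1}$ with
$r\geq\sqrt{k/n}$.

For $c\geq0$, the strict form of \eqref{pinch} was studied by Shiohama
and Xu \cite{SX} when $k=1$ and by Vlachos \cite{V1} for general $k$.
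Onti and Vlachos \cite{OV} approached the nonstrict form through the
Bochner technique and Morse theory. The aim of this note is to give a
simple proof of the main result of \cite{V2}, stated next. All manifolds
are connected and without boundary, and \emph{substantial} means that
the image lies in no proper totally geodesic submanifold.

\begin{theorem}[Vlachos {\cite[Theorem 1]{V2}}]\label{main}
Let $M^n$, $n\geq5$, be compact and oriented, and let
$f\colon M^n\to\Q_c^{n+m}$ be a substantial isometric immersion that
satisfies \eqref{pinch} everywhere for an integer $2\leq k\leq n/2$.
When $c=-1$, assume also that $H\geq\sqrt3$. Then either
$$
H_p(M^n;\Z)=0\ \text{ for }\ k\leq p\leq n-k
\quad\text{and}\quad H_{k-1}(M^n;\Z)=\Z^{\beta_{k-1}(M)},
$$
or \eqref{pinch} is an equality everywhere and $f$ is, up to congruence,
one of the following:
\begin{itemize}
\item[(i)] The standard minimal embedding of $\T^n_p(\sqrt{p/n})$ into
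$\Sf^{n+1}$, where $k\leq p\leq n/2$.
\item[(ii)] The standard embedding of $\T^n_k(r)$ into $\Sf^{n+1}$,
where $r>\sqrt{k/n}$.
\item[(iii)] The standard embedding of
$\Sf^k(r)\times\Sf^k(\sqrt{R^2-r^2})$ into $\Sf^{n+1}(R)$, followed by
an umbilical inclusion of $\Sf^{n+1}(R)$ into $\Q_c^{n+2}$. Here $n=2k$,
$c\in\{0,1\}$, and $R<1$ if $c=1$.
\end{itemize}
\end{theorem}

The proof in \cite{V2} takes the vanishing theorems of
\cite{ER,FX,LS,X} as its input. It then treats the equality case by
dividing $M^n$ according to the mean curvature and the dimension of the
first normal space, with the help of isoparametric hypersurfaces,
generalized cones and a maximum principle. The later papers
\cite{V3,V4} deal with dimension four and, by way of isotropic
curvature, with conditions corresponding to $k=2$. The case $k=1$ is the
subject of a separate theorem in \cite{V2} and is not considered here.

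Our proof makes two simplifications. First, a single second variation
computation in Euclidean space, applied to a \emph{weighted} volume,
gives all the vanishing that is needed (Proposition \ref{weight}). One
choice of weight handles an inequality that is strict at only one point,
and another handles hyperbolic space. Second, in the equality case we
regard the submanifold as lying in Euclidean space, where it has two
\emph{orthogonal} principal normals. Differentiating their inner product
shows that both are parallel wherever neither vanishes
(Proposition \ref{product}). This replaces the whole case analysis.

Several ingredients come from earlier work. The averaging is that of
Lawson and Simons, and Lemma \ref{small} is due to Federer and Fleming
\cite{FF}. Shrinking cycles instead of minimizing them is the strategy
of Elworthy and Rosenberg. Proposition \ref{weight} is a deterministic
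variant of their Schr\"odinger operator criterion
\cite[Corollary 4B.1]{ER}, which rests on an estimate of X.-M. Li; the
weight takes the place of the Feynman--Kac formula. Proposition
\ref{point} is the pointwise estimate of \cite{V1,V2}, proved here
without normal frames. The Codazzi identities for principal normals are
classical (see \cite{DT}), and related rigidity arguments for Einstein
submanifolds appear in \cite{DV,GTZ}. None of the results of these
papers is assumed below.

\section{The pinching condition}

For a $p$-plane $V\subset T_xM$, $1\leq p\leq n-1$, we always write
$q=n-p$ and $W=V^\perp$, and we denote by $X_V,X_W$ the components of
$X\in T_xM$. Choose orthonormal bases $e_1,\dots,e_p$ of $V$ and
$e_{p+1},\dots,e_n$ of $W$. With $\a_{ij}=\a_f(e_i,e_j)$, set
$$
\tau_V=\sum_{i\leq p}\a_{ii},\qquad \tau_W=\sum_{j>p}\a_{jj},\qquad
\Theta_f(V)=2\sum_{i\leq p<j}\|\a_{ij}\|^2-\<\tau_V,\tau_W\>.
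$$
This is the Lawson--Simons quantity. It does not depend on the bases,
and $\Theta_f(V)=\Theta_f(W)$. We first show that upper bounds for
$\Theta_f$ make homology vanish, and then that \eqref{pinch} provides
such bounds.

The volume of a Lipschitz singular $p$-chain
$z=\sum n_\sigma\sigma$ is
$\sum|n_\sigma|\int\|\partial_1\sigma\wedge\dots\wedge\partial_p\sigma\|$.
We recall the proof of the following fact from \cite{FF}.

\begin{lemma}\label{small}
In a compact Riemannian manifold $M^n$, every integral Lipschitz
$p$-cycle, $p\geq1$, of sufficiently small volume is homologous to zero.
\end{lemma}

\begin{proof}
Triangulate $M^n$ and use the piecewise Euclidean metric, which is
bi-Lipschitz to the given one. Suppose that the cycle $z$ lies in the
$d$-skeleton, $d>p$. In each $d$-simplex, project $z$ radially to the
boundary from a point $x_0$ chosen in a fixed small ball around the
barycenter. Almost every $x_0$ misses $z$. The projection multiplies
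$p$-volume at $x$ by at most a constant times $\|x-x_0\|^{-p}$, and the
integral of this function over $x_0$ is bounded uniformly in $x$ because
$p<d$. By Fubini's theorem, the centers can be chosen so that the volume
of $z$ grows by at most a fixed factor. Repeating this, we move $z$ into
the $p$-skeleton. If the original volume was small enough, the resulting
cycle misses an interior point of every $p$-simplex. One more projection
moves it into the $(p-1)$-skeleton, whose $p$-th homology is zero.
\end{proof}

Let $F\colon M^n\to\R^N$ be an isometric immersion, with shape operators
$A_\xi$, and let $\tilde\n$ be the Euclidean derivative. For a field $Z$
along $F$, put $\dv_VZ=\sum_{i\leq p}\<\tilde\n_{e_i}Z,e_i\>$. If $Z$ is
normal, then $\dv_VZ=-\<\tau_V,Z\>$. Our Laplacian is $\Delta=\tr\Hess$.

\begin{proposition}\label{weight}
Let $F\colon M^n\to\R^N$ be an isometric immersion of a compact manifold
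and let $1\leq p\leq n-1$. Suppose that there are a smooth function
$\varphi>0$ and a smooth vector field $Y$ on $M^n$ such that
$$
\mathcal L(V):=\Delta\varphi+\varphi\,\Theta_F(V)+Y(\varphi)
+\varphi\dv_VY<0
$$
for every tangent $p$-plane $V$. Then $H_p(M^n;\Z)=0$.
\end{proposition}

\begin{proof}
Let $v$ range over an orthonormal basis of $\R^N$, and write
$v=X_v+v^\perp$ with $X_v$ tangent and $v^\perp$ normal. The maps
$\Psi^v_t(x)=\exp_x(tX_v+t^2Y/(2N))$ of $M^n$ are homotopic to the
identity and satisfy
$$
F\circ\Psi^v_t=F+tX_v+\tfrac12t^2Z_v+O(t^3),\qquad
Z_v=\a_F(X_v,X_v)+Y/N.
$$
Moreover, $\tilde\n_{e_i}X_v=A_{v^\perp}e_i+\a_F(e_i,X_v)$. Let
$J_v(t)$ be the Jacobian of $\Psi^v_t$ on a $p$-plane $V\subset T_xM$.
The Gram matrix of the images of $e_1,\dots,e_p$ is
$G=I+2tB_v+t^2C_v+O(t^3)$, where
$$
B_v=(\<\a_{ij},v\>)_{i,j\leq p},\qquad
\tr C_v=\sum_{i\leq p}\|\tilde\n_{e_i}X_v\|^2+\dv_VZ_v.
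$$
Expanding $\log J_v=\frac12\tr\log G$ gives
$$
J_v'(0)=\tr B_v=\<\tau_V,v\>,\qquad
J_v''(0)=\<\tau_V,v\>^2+\tr C_v-2\|B_v\|^2.
$$
Since $\sum_vZ_v=\tau_V+\tau_W+Y$, we obtain
\begin{align*}
\sum_vJ_v''(0)&=\|\tau_V\|^2+2\sum_{i\leq p,\,j\leq n}\|\a_{ij}\|^2
-\<\tau_V,\tau_V+\tau_W\>+\dv_VY-2\sum_{i,j\leq p}\|\a_{ij}\|^2\\
&=\Theta_F(V)+\dv_VY.
\end{align*}

Now consider the weighted Jacobian
$h_v(t)=\varphi(\Psi^v_t(x))J_v(t)$. The second derivatives of
$\varphi(\Psi^v_t(x))$ at $t=0$ add up to $\Delta\varphi+Y(\varphi)$.
The cross terms add up to
$2\sum_v\<\n\varphi,v\>\<\tau_V,v\>=2\<\n\varphi,\tau_V\>$, which is
zero because $\tau_V$ is normal. Hence $\sum_vh_v''(0)=\mathcal L(V)$,
and
$$
\frac1{2N}\sum_v\big(h_v(t)+h_v(-t)\big)
=\varphi(x)+\frac{t^2}{2N}\mathcal L(V)+O(t^3)
$$
uniformly on the compact bundle of tangent $p$-planes. We may therefore
fix $t>0$ and $0<\theta<1$ so that the left side is at most
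$\theta\varphi(x)$ for all $x$ and $V$.

Measure the volume of chains with the weight $\varphi$. Integrating the
last inequality over a smooth $p$-cycle $z$, we see that one of the $2N$
cycles $(\Psi^v_{\pm t})_*z$ has volume at most $\theta$ times that of
$z$. By iteration, every homology class contains cycles of arbitrarily
small volume, and Lemma \ref{small} applies.
\end{proof}

If $f\colon M^n\to\Q_c^{n+m}$ and $c\geq0$, we denote by $F$ the same
map regarded as an immersion into $\R^{n+m}$ when $c=0$, and into
$\R^{n+m+1}\supset\Sf^{n+m}$ when $c=1$. Then
\begin{equation}\label{fF}
\a_F=\a_f-c\<\cdot,\cdot\>F,\qquad \Theta_F=\Theta_f-cpq.
\end{equation}

\begin{proposition}\label{vanish}
Let $f\colon M^n\to\Q_c^{n+m}$ be an isometric immersion of a compact
manifold and let $1\leq p\leq n-1$. Then
$H_p(M^n;\Z)=H_{n-p}(M^n;\Z)=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $c\geq0$, $\Theta_f\leq cpq$ on all tangent $p$-planes, and
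at some point the inequality is strict for every $p$-plane.
\item[(ii)] $c=-1$ and $\Theta_f<-pq-\max\{p,q\}$ on all tangent
$p$-planes.
\end{itemize}
\end{proposition}

\begin{proof}
The hypotheses are symmetric in $p$ and $q$, so it suffices to treat
$H_p$.

$(i)$ By \eqref{fF} we have $\Theta_F\leq0$, and $\Theta_F<0$ on all
$p$-planes over a nonempty open set $U$. Choose a smooth function that
equals $-1$ outside $U$ and has integral zero, and write it as
$\Delta w$. The set $K=\{\Delta w\geq0\}\subset U$ is compact, so
$\Theta_F$ has a negative upper bound over $K$. If $\varphi$ is the sum
of $w$ and a large constant, then $\varphi>0$ and
$\Delta\varphi+\varphi\,\Theta_F<0$, both on $K$ and off it. Apply
Proposition \ref{weight} with $Y=0$.

$(ii)$ Use the half-space model $\{y>0\}\subset\R^{n+m}$ with metric
$y^{-2}\<\cdot,\cdot\>$, and let $F$ be the map $f$ regarded as an
immersion into $\R^{n+m}$. Apart from $\a_f$ and $\Theta_f$, all
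quantities below refer to $F$ and the metric it induces. Split the
vertical unit vector as $T+\nu$, with $T=\n y$ tangent and $\nu$ normal.
Then $\dv_VT=\<\tau_V,\nu\>$ and $\Delta y=\<\tau_V+\tau_W,\nu\>$. The
conformal change formula $\a_f=\a_F+y^{-1}\<\cdot,\cdot\>\nu$, evaluated
on the hyperbolic orthonormal basis $\{ye_i\}$, gives
$$
\Theta_f(V)=y^2\Theta_F(V)-y\<q\tau_V+p\tau_W,\nu\>-pq\|\nu\|^2.
$$
Take $\varphi=y^{-p}$ and $Y=(p-q)T/y$. Then
\begin{align*}
y^{p+2}\Delta\varphi&=-py\<\tau_V+\tau_W,\nu\>+p(p+1)\|T\|^2,\\
y^{p+2}\big(Y(\varphi)+\varphi\dv_VY\big)
&=(p-q)\big(y\<\tau_V,\nu\>-p\|T\|^2-\|T_V\|^2\big).
\end{align*}
Since $\|T\|^2+\|\nu\|^2=1$, these three identities yield
$$
y^{p+2}\mathcal L(V)=\Theta_f(V)+pq+q\|T_V\|^2+p\|T_W\|^2<0,
$$
and Proposition \ref{weight} applies.
\end{proof}

We now turn to the condition \eqref{pinch}.

\begin{proposition}\label{point}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq5$, be an isometric immersion and
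let $2\leq k\leq p\leq n/2$. Suppose that \eqref{pinch} and
$H^2+\kappa\geq0$ hold at $x$. Then $\Theta_f(V)\leq\kappa pq$ for every
$p$-plane $V\subset T_xM$. If equality holds for some $V$, then:
\begin{itemize}
\item[(i)] Equality holds in \eqref{pinch} at $x$, and there are normal
vectors $\zeta_1,\zeta_2$ with $\<\zeta_1,\zeta_2\>=-\kappa$ such that
$\a_f(X,Y)=\<X_V,Y_V\>\zeta_1+\<X_W,Y_W\>\zeta_2$.
\item[(ii)] If $k<n/2$, $\zeta_1\neq\zeta_2$ and $H(x)\neq0$, then $p=k$
and $\mathcal H(x)$ is a negative multiple of $\zeta_1-\zeta_2$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $u\geq0$ by $S=n(H^2+u^2)$, and put
$b_p=(n-2p)/\sqrt{p(n-p)}$, which is strictly decreasing in $p$. The
equation $\rho^2+b_kH\rho=H^2+\kappa$ has the unique nonnegative root
$\rho=\frac12\big(\sqrt{(b_k^2+4)H^2+4\kappa}-b_kH\big)$. Since
$b_k^2+4=n^2/(k(n-k))$, the right side of \eqref{pinch} equals
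$n(2H^2+\kappa-b_kH\rho)=n(H^2+\rho^2)$. Thus \eqref{pinch} says that
$u\leq\rho$, that is,
\begin{equation}\label{quad}
u^2+b_kHu-H^2\leq\kappa,
\end{equation}
and the equality cases correspond.

Put $\zeta_1=\tau_V/p$, $\zeta_2=\tau_W/q$ and $\delta=\zeta_1-\zeta_2$,
and define $\gamma$ by
$$
\a_f(X,Y)=\<X_V,Y_V\>\zeta_1+\<X_W,Y_W\>\zeta_2+\gamma(X,Y).
$$
The traces of $\gamma$ over $V$ and over $W$ vanish, and
\begin{equation}\label{zeta}
\zeta_1=\mathcal H+\frac qn\delta,\qquad
\zeta_2=\mathcal H-\frac pn\delta,\qquad
u^2=\frac{pq}{n^2}\|\delta\|^2+\frac1n\|\gamma\|^2.
\end{equation}
Note that $2\sum_{i\leq p<j}\|\a_{ij}\|^2\leq\|\gamma\|^2$ and
$pq\geq2(n-2)>n$. Therefore
\begin{align*}
\frac{\Theta_f(V)}{pq}&\leq\frac{\|\gamma\|^2}{pq}-\<\zeta_1,\zeta_2\>
=\frac{\|\gamma\|^2}{pq}+\frac{pq}{n^2}\|\delta\|^2
-\frac{q-p}{n}\<\mathcal H,\delta\>-H^2\\
&\leq u^2+b_pHu-H^2\leq u^2+b_kHu-H^2\leq\kappa.
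\end{align*}
Suppose that equality holds throughout. The second inequality gives
$\gamma=0$ and $(q-p)(\<\mathcal H,\delta\>+H\|\delta\|)=0$, the third
gives $(b_k-b_p)Hu=0$, and the last gives equality in \eqref{quad}.
Both $(i)$ and $(ii)$ follow.
\end{proof}

\section{Proof of the main result}

The equality case rests on the following characterization of products of
two spheres. No continuity of the splitting is assumed.

\begin{proposition}\label{product}
Let $F\colon M^n\to\R^N$ be an isometric immersion of a compact
manifold, and let $p,q\geq2$ with $p+q=n$. Suppose that at every point
there are a $p$-plane $V$ and normal vectors $\eta_1,\eta_2$ such that
$$
\a_F(X,Y)=\<X_V,Y_V\>\eta_1+\<X_W,Y_W\>\eta_2,\qquad
\<\eta_1,\eta_2\>=0.
$$
Then $\eta_1,\eta_2$ never vanish, and $F$ is an isometry onto a
standard product
$$
P=o+\Sf^p(r_1)\times\Sf^q(r_2)\subset o+L_1\oplus L_2,
$$
where $r_i=1/\|\eta_i\|$, $L_1=V\oplus\R\eta_1$, $L_2=W\oplus\R\eta_2$
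and $o=F+r_1^2\eta_1+r_2^2\eta_2$ may be evaluated at any point of
$M^n$.
\end{proposition}

\begin{proof}
The function $D=\|\eta_1\|^{2p}\|\eta_2\|^{2q}$ is smooth, being the
determinant of $\sum_\xi A_\xi^2$, where $\xi$ ranges over an
orthonormal normal basis. At a point farthest from the origin some shape
operator is definite. Hence the open set $U=\{D\neq0\}$ is nonempty.

Given $x\in U$, extend $\eta_1(x)-\eta_2(x)$ to a smooth normal field
$\xi$. At $x$, and hence nearby, $A_\xi$ has $p$ positive and $q$
negative eigenvalues. As $A_\xi$ is a multiple of the identity on each
of $V$ and $W$, these are its positive and negative eigenspaces, after
interchanging the labels where necessary if $p=q$. So $V$ and $W$ are
smooth near $x$, and so are $\eta_1=\tau_V/p$ and $\eta_2=\tau_W/q$.

For sections $X,X'$ of $V$, a section $Y$ of $W$ and any $Z$, we have
$$
(\n^\perp_Z\a_F)(X,X')=\<X,X'\>\n^\perp_Z\eta_1,\qquad
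(\n^\perp_Z\a_F)(X,Y)=\<\n_ZX,Y\>(\eta_1-\eta_2).
$$
By the Codazzi equation, $\n^\perp\a_F$ is totally symmetric. Since
$p\geq2$, we may take $X,X'$ orthonormal and get
$\n^\perp_X\eta_1=(\n^\perp_{X'}\a_F)(X,X')=0$. In the same way
$\n^\perp_Y\eta_2=0$. For arbitrary $X,X'$, the Codazzi equation also
gives
\begin{equation}\label{cod}
\<X,X'\>\n^\perp_Y\eta_1=\<\n_{X'}X,Y\>(\eta_1-\eta_2).
\end{equation}
Now differentiate $\<\eta_1,\eta_2\>=0$ to obtain
$\<\n^\perp_Y\eta_1,\eta_2\>=-\<\eta_1,\n^\perp_Y\eta_2\>=0$. The inner
product of \eqref{cod} with $\eta_2$ then reads
$\<\n_{X'}X,Y\>\|\eta_2\|^2=0$. Thus $V$ is totally geodesic and, by
\eqref{cod} again, $\n^\perp_Y\eta_1=0$. The same argument applies to
$W$ and $\eta_2$. It follows that $V$, $W$, $\eta_1$ and $\eta_2$ are
all parallel. In particular, $D$ is locally constant on $U$. A nonzero
level set of $D$ is then open and closed, so $U=M^n$.

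The Gauss and Weingarten formulas now read
$$
\tilde\n_ZX=\n_ZX+\<Z,X\>\eta_1\in L_1,\qquad
\tilde\n_Z\eta_1=-r_1^{-2}Z_V\in L_1,
$$
and similarly for $W$ and $\eta_2$. Hence $L_1$, $L_2$ and $o$ are
locally constant, as are $r_1$ and $r_2$. The product $P$ does not
depend on the labeling, so it is the same for all points of $M^n$, and
$F=o-r_1^2\eta_1-r_2^2\eta_2$ takes values in $P$. Being a local
isometry from a compact manifold, $F\colon M^n\to P$ is a covering map.
Since $P$ is simply connected, $F$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $H_p(M^n;\Z)=0$ for all $k\leq p\leq n-k$. By the
universal coefficient theorem and Poincar\'e duality, the torsion of
$H_{k-1}(M^n;\Z)$ is isomorphic to that of
$H^k(M^n;\Z)\cong H_{n-k}(M^n;\Z)=0$. So the first alternative holds.

Otherwise, there is an integer $k\leq p\leq n/2$ for which
$H_p(M^n;\Z)$ or $H_{n-p}(M^n;\Z)$ is nonzero. Proposition \ref{point}
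gives $\Theta_f\leq\kappa pq$ on all $p$-planes. Since
$3pq>pq+\max\{p,q\}$, part $(ii)$ of Proposition \ref{vanish} excludes
$c=-1$. Thus $\kappa=c\geq0$, and part $(i)$ of that proposition shows
that at every point some $p$-plane satisfies $\Theta_f(V)=cpq$. By
Proposition \ref{point}, equality holds in \eqref{pinch} everywhere.
Moreover, by \eqref{fF}, the immersion $F$ satisfies the hypothesis of
Proposition \ref{product} with $\eta_i=\zeta_i-cF$.

Hence $F$ is an isometry onto a product $P$, which lies in the sphere
$\Sf^{n+1}(R)\subset o+L$ centered at $o$, where $L=L_1\oplus L_2$ and
$R^2=r_1^2+r_2^2$. If $c=0$, then $m=2$ because $f$ is substantial. If
$c=1$, then $F$ is normal and $\<F,\eta_i\>=-1$, so $o\perp L$.
Therefore $\|o\|^2+R^2=1$, and $\Sf^{n+1}(R)$ is an umbilical
submanifold of $\Sf^{n+m}$. As $f$ is substantial, either $o\neq0$,
$R<1$ and $m=2$, or $o=0$, $m=1$ and $f$ is the standard embedding of
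$\T^n_p(r_1)$. It remains to see which of these products can occur.

\smallskip
\noindent\emph{Case $k=n/2$.} Here $p=q=k$, and $(iii)$ holds unless
$c=1$ and $o=0$. In that event we order the two factors so that
$r_1\geq\sqrt{1/2}$, and $(i)$ or $(ii)$ holds.

\smallskip
\noindent\emph{Case $k<n/2$.} Fix a point and let
$\delta=\zeta_1-\zeta_2=\eta_1-\eta_2\neq0$. By part $(ii)$ of
Proposition \ref{point}, we have $\mathcal H=-s\delta$ with $s\geq0$,
and $p=k$ if $s>0$. By \eqref{zeta}, both $\zeta_1$ and $\zeta_2$ are
multiples of $\delta$. This is impossible if $c=0$, since then
$\zeta_i=\eta_i$ are nonzero and orthogonal. So $c=1$ and
$F=\zeta_1-\eta_1\in L$, whence $o\in L$ and thus $o=0$. Finally, the
inner product of $n\mathcal H=p\eta_1+q\eta_2+nF$ with $\delta$ gives
$$
-ns\|\delta\|^2=\frac p{r_1^2}-\frac q{r_2^2}
=\frac{p-nr_1^2}{r_1^2r_2^2}.
$$
If $s=0$, then $r_1=\sqrt{p/n}$ and $(i)$ holds. If $s>0$, then $p=k$
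and $r_1>\sqrt{k/n}$, which is $(ii)$.
\end{proof}

\begin{remark}
For $c=-1$ the proof gives more than was stated. Proposition \ref{point}
does not use the value of $\kappa$, and $\max\{p,q\}\leq pq/k$. Hence
the first alternative of Theorem \ref{main} holds whenever
\eqref{pinch} and $H^2+\kappa\geq0$ are satisfied with some constant
$\kappa<-1-1/k$ in place of $-3$.
\end{remark}

\end{document}
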